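\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tL}{\tilde\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf\Large The Sasa--Satsuma and the complex sine-Gordon II systems:\\
a classification of recursion operators,\\ local and nonlocal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Sergyeyev and Demskoi that their recursion operator for the complex sine-Gordon~II system generates a two-sided hierarchy of local symmetries. We then show that this hierarchy, the phase rotation and the Lorentz boost span all local symmetries of the system, and we find all its local conservation laws.

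For this system, for the Sasa--Satsuma system and for the $N$-component version of the latter, we also determine all rational recursion operators, and all nonlocal symmetries that depend on iterated potentials and are regular at the zero solution. The Sasa--Satsuma system turns out to have no nonconstant weakly nonlocal recursion operator and no local Hamiltonian structure.
\end{abstract}

\section{Introduction}

A recursion operator provides infinitely many symmetries of an integrable system. It does not tell us whether they are local, whether any symmetries have been missed, or whether a simpler recursion operator exists. We answer these questions for two systems whose recursion operators have unusually complicated nonlocal terms.

The first is the Sasa--Satsuma equation \cite{SS}, $U_t=U_{xxx}+6U\bar UU_x+3U(U\bar U)_x$. When $U$ and $\bar U$ are treated as independent, it becomes the case $N=2$, $\langle V,V\rangle=2U\bar U$, of the vector mKdV equation
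\begin{equation}\label{ss}
V_t=V_{xxx}+3\langle V,V\rangle V_x+3\langle V,V_x\rangle V,\qquad V\in\mathbb C^N .
\end{equation}
Here $\langle V,W\rangle=V^TW$. We allow any $N\ge2$ and call (\ref{ss}) the Sasa--Satsuma system.

The second is the complex sine-Gordon~II system \cite{Get,Sci}
\begin{equation}\label{csg}
u_{xy}=\frac{vu_xu_y}{uv+c}+k(2uv+c)(uv+c)u,\qquad
v_{xy}=\frac{uv_xv_y}{uv+c}+k(2uv+c)(uv+c)v .
\end{equation}
We assume that $kc\neq0$ and rescale $u$ and $y$ so that $k=c=1$.

Sergyeyev and Demskoi \cite{SD} found a recursion operator $\cR$ for (\ref{ss}) with $N=2$, and transferred it by a nonlocal substitution to a recursion operator $\fR$ for (\ref{csg}). For general $N$ see \cite{Anco,W02}. They conjectured that the basic hierarchies generated by $\cR$ and $\fR$ are local. They also constructed several hierarchies of nonlocal symmetries and asked whether there are others. Wang \cite{W09} proved the locality conjecture for (\ref{ss}). System (\ref{csg}) belongs to the family of symmetric space sine-Gordon models, for which Lax pairs and infinite sets of conserved charges are known, see \cite{Mir,HM}. These are existence results, and we know of no corresponding completeness results.

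Our tools come from the symmetry approach. They are formal recursion operators \cite{MSS}, characteristic Lie algebras \cite{LSS}, the resolvent of a Lax operator \cite{DS}, and the symbolic representation \cite{MN} combined with an analysis of resonances in the spirit of \cite{ZS}.

Below $D=D_x$, $\bu=(u,v)^T$, and a subscript $i$ on a dependent variable denotes its $i$th $x$-derivative. A {\em local function} is a meromorphic germ, at a fixed point of the jet space of the system, that depends on the independent variables and finitely many jet variables. We write $O(D^j)$ for a pseudodifferential operator of order at most~$j$.

In Section~2 we classify the recursion operators and the weakly nonlocal Hamiltonian and symplectic structures of (\ref{ss}). In Section~3 we prove the locality conjecture for (\ref{csg}) and classify its recursion operators. Section~4 gives all local symmetries and conservation laws of (\ref{csg}). Section~5 answers the question on nonlocal symmetries for both systems, in a class that contains all the nonlocal symmetries found for them in \cite{SD}.

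\section{Recursion operators and Hamiltonian structures\\ for the Sasa--Satsuma system}

System (\ref{ss}) has the Hamiltonian and symplectic structures
\begin{equation}\label{PJ}
\begin{aligned}
\cP\gamma&=D\gamma+D^{-1}(\gamma V^T-V\gamma^T)\,V,\\
\cJ W&=DW+2VD^{-1}\langle V,W\rangle+D^{-1}(WV^T+VW^T)\,V,
\end{aligned}
\end{equation}
and the recursion operator $\cR=\cP\cJ$. We take them from \cite[Examples 2 and 3]{W09}, where the printed form of $\cJ$ in \cite{SD} is corrected.

Let $\mathcal F$ be the linearization of the right-hand side of (\ref{ss}). A {\em formal recursion operator} is a matrix pseudodifferential operator $\cL$ with local coefficients such that $D_t(\cL)=[\mathcal F,\cL]$. The unique square root $\cR^{1/2}=D+O(D^{-1})$ is one, and its coefficients are differential polynomials in $V$. A Hamiltonian or symplectic structure of (\ref{ss}) is understood to be preserved by the flow.

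An operator is {\em rational} if each entry becomes differential after multiplication on the left by a nonzero differential operator. This class is closed under sums, products and inverses \cite{CDK}. It includes the {\em weakly nonlocal} operators \cite{MaN}, whose entries are differential operators plus finite sums $\sum f_iD^{-1}\circ g_i$, where $f_i,g_i$ are local and have no explicit dependence on~$x$.

\begin{theo}\label{t1}
For system (\ref{ss}) with $N\ge2$ the following hold.
\begin{enumerate}
\item[(i)] The formal recursion operators are the series $\sum_{j\le n}c_j\cR^{j/2}$ with $c_j\in\mathbb C$.
\item[(ii)] The rational ones are the operators $\phi(\cR)$, where $\phi$ is a rational function.
\item[(iii)] Every weakly nonlocal recursion operator is a constant. Every weakly nonlocal Hamiltonian (symplectic) structure is a constant multiple of $\cP$ (of $\cJ$). In particular, no nonzero structure of either kind is local.
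\end{enumerate}
\end{theo}

\begin{proof}
(i) We have $\mathcal F=D^3+F_1D+F_0$ with $F_1=3\langle V,V\rangle+3VV^T$. Let
\begin{equation}\label{L}
\cL=AD^n+BD^{n-1}+CD^{n-2}+\cdots .
\end{equation}
The coefficients of $D^{n+2}$ and $D^{n+1}$ in the defining equation give $D(A)=0$ and $D(B)=[A,VV^T]$. The last expression contains no derivatives of $V$, so $B$ depends on $x,t$ only and $[A,VV^T]=0$. Hence $A=\alpha(t)$ is scalar and $B=B(t)$. The trace of the coefficient of $D^n$ now gives
\begin{equation}\label{trC}
\tr C=n(N+1)\alpha\langle V,V\rangle+N\alpha'x/3+\beta(t).
\end{equation}

Write $\cR^{1/2}=D+SD^{-1}+\cdots$. The formal recursion operator $[\cR^{1/2},\cL]$ has order at most $n-2$, and its coefficient of $D^{n-2}$ is $D(C)+[S,B]-n\alpha D(S)$. By (\ref{trC}), applied to $\cL$ and to $\cR^{1/2}$, this coefficient has trace $N\alpha'/3$. If $\alpha'\ne0$, then $[\cR^{1/2},\cL\cR^{(3-n)/2}]$ has leading term $(\alpha'/3)D$. By (\ref{trC}) the trace of its residue is not a total derivative, which is impossible for a commutator by Adler's theorem \cite{Adl}. Thus $\alpha$ is constant. We subtract $\alpha\cR^{n/2}$ and repeat.

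(ii) An entry $\ell$ of $\cL$ is rational exactly when, for some $d$, the negative parts of $\ell,D\ell,\dots,D^d\ell$ are linearly dependent over the field of coefficients. This means that certain minors vanish, and by (i) these minors are differential polynomials in $V$. They still vanish when $V$ is replaced by a constant vector $V_*$, so $\ell$ then becomes a rational function of $D$.

Taking $V_*=0$ shows that $\sum c_jz^j=\phi(z^2)+z\phi_1(z^2)$ with rational $\phi,\phi_1$. Next let $r=\langle V_*,V_*\rangle\neq0$. By (\ref{PJ}),
\begin{equation}\label{eig}
\cP=D,\quad\cJ=D+4r/D\quad\text{on }\mathbb CV_*;\qquad
\cP=\cJ=D+r/D\quad\text{on }V_*^\perp .
\end{equation}
So $\cR^{1/2}$ acts on $\mathbb CV_*$ as $\sqrt{D^2+4r}$, which is not rational. Hence $\phi_1=0$.

(iii) Suppose that $\sum f_iD^{-1}\circ g_i$ has polynomial coefficients, that is, all the sums $\sum_if_iD^j(g_i)$, $j\ge0$, are differential polynomials. We claim that those with $j\geq1$ vanish at constant $V$. Let $\partial_d$ be the partial derivative with respect to a fixed component of $V_d$. For large $j$,
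\[
\partial_{j+d}\sum_if_iD^j(g_i)=\sum_{e\ge0}\binom je\sum_if_iD^e(\partial_{d+e}g_i),
\]
where $d\in\mathbb Z$, $\partial_d=0$ for $d<0$, and the range of $e$ is bounded independently of $j$. The binomial coefficients are linearly independent functions of $j$, so each inner sum is a polynomial. Thus our hypothesis persists when the $g_i$ are replaced by their partial derivatives, and all the sums $\sum_if_i\partial_{d_1}\cdots\partial_{d_l}g_i$ are polynomials. The claim follows from the chain rule. Consequently a weakly nonlocal operator with polynomial coefficients has entries in $D^{-1}\mathbb C[D]$ at $V=V_*$.

If $\mathcal B$ is a weakly nonlocal Hamiltonian or symplectic structure, then $\mathcal B\cP^{-1}$ or $\cJ^{-1}\mathcal B$ is a rational recursion operator. By (ii), the operators in question are therefore $\phi(\cR)$, $\phi(\cR)\cP$ and $\cJ\phi(\cR)$. By (\ref{eig}) they act on $V_*^\perp$ as $\psi(D+r/D)$, where $\psi(z)=\phi(z^2)$ in the first case and $\psi(z)=z\phi(z^2)$ in the others. The map $D\mapsto D+r/D$ takes $\mathbb C\setminus\{0\}$ onto $\mathbb C$, so $\psi$ is a polynomial. The pole at $D=0$ is at most simple, so $\deg\psi\le1$. In each case $\phi$ is constant.
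\end{proof}

\section{Recursion operators\\ for the complex sine-Gordon~II system}

We first put (\ref{csg}) in matrix form. Set $\Delta=uv+1$ and $m=2uv+1$. As in \cite{SD}, introduce the potential $w$ by
\[
w_x=(uv_x-vu_x)/\Delta,\qquad w_y=(vu_y-uv_y)/\Delta .
\]
Let $a=\sqrt\Delta\,e^{w/2}$, $b=\sqrt\Delta\,e^{-w/2}$, $p=u_x/a$ and $q=v_x/b$. Up to the factor $\mathrm i\sqrt2$, the last two formulas are the substitution of \cite{SD}. We have
\begin{equation}\label{g}
g=\begin{pmatrix}a&u\\v&b\end{pmatrix}\in SL_2,\qquad
g^{-1}g_x=\begin{pmatrix}0&p\\q&0\end{pmatrix},\qquad
g_yg^{-1}=\begin{pmatrix}0&u_y/b\\v_y/a&0\end{pmatrix},
\end{equation}
and (\ref{csg}) reads $p_y=mbu$, $q_y=mav$. Adding a constant to $w$ multiplies $a,b,p,q$ by $\mu,\mu^{-1},\mu^{-1},\mu$. A function of $w$ and the jet variables is local exactly when it is invariant under this scaling.

Give $\mathfrak{sl}_2$ the form $\langle X,Y\rangle=\frac12\tr XY$ and let $H=\diag(1,-1)$. Let $\Lambda$ and $\tL$ be the orthogonal projections of $\mathfrak{sl}_2$ onto $\mathbb CH$ and $\mathbb Cg^{-1}Hg$. Put $J=\ad(g^{-1}g_x)$ and $\nabla=D+[J,\,\cdot\,]$. Then
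\begin{equation}\label{lax}
\nabla\tL=0,\qquad D_yJ=[\Lambda,\tL].
\end{equation}
The second equation is (\ref{csg}), since $[\Lambda,\tL]=\frac m4\ad[H,g^{-1}Hg]=\ad\bigl(\begin{smallmatrix}0&mbu\\mav&0\end{smallmatrix}\bigr)$. This is the symmetric space sine-Gordon form \cite{Mir} of type $SU(3)/SO(3)$.

Call a $3\times3$ matrix $\Phi$ {\em admissible} if
\begin{equation}\label{adm}
D_y\nabla\Phi=[\Lambda,[\tL,\Phi]],\qquad
\nabla\Phi\in\operatorname{Im}\ad\Lambda,\qquad D_y\Phi\in\operatorname{Im}\ad\tL .
\end{equation}
For $\Phi=\ad X$, $X=\bigl(\begin{smallmatrix}\zeta&\xi\\ \eta&-\zeta\end{smallmatrix}\bigr)$, these conditions say that the variation $\delta g=gX$ preserves (\ref{lax}) and the zero diagonals in (\ref{g}). Hence
\begin{equation}\label{K}
K=(F,G)^T=(a\xi-u\zeta,\ b\eta+v\zeta)^T
\end{equation}
is a symmetry, that is, a solution of the linearization of (\ref{csg}). Conversely, a symmetry determines $\delta w$, and so $X$, by one quadrature:
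\begin{equation}\label{X}
\zeta=\Delta D^{-1}\Bigl(\frac{v_xF-u_xG}{\Delta^2}\Bigr),\qquad
\xi=\frac{F+u\zeta}a,\qquad\eta=\frac{G-v\zeta}b .
\end{equation}
The linearization of the substitution is the invertible rational operator
\[
\cT K=(\delta p,\delta q)^T=(\xi_x-2p\zeta,\ \eta_x+2q\zeta)^T,\qquad
\cT=\diag(a,b)^{-1}D+O(D^0).
\]
The operator of \cite{SD} is by definition the pullback $\fR=\cT^{-1}\cR\cT$. Here $p,q$ are regarded as coordinates of the vector $V=JH\in H^\perp$, for which $\langle V,V\rangle=-4pq$. The next lemma splits $\fR$ into two steps.

\begin{lem}\label{step}
If $\Phi$ is admissible, then after adjoining potentials of conservation laws there is an admissible $\Phi'$ with
\begin{equation}\label{half}
\nabla\Phi+[\Lambda,\Phi']=0,\qquad D_y\Phi'+[\tL,\Phi]=0 .
\end{equation}
If $\Phi$ is skew-symmetric, then $\Phi'$ can be taken symmetric, and vice versa. Two such steps act on symmetries as $\fR$.
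\end{lem}

\begin{proof}
Let the subscripts $0$ and $\perp$ denote the components in $\ker\ad\Lambda$ and $\operatorname{Im}\ad\Lambda$. The first equation in (\ref{half}) determines $\Phi'_\perp$. Its $y$-derivative, together with (\ref{adm}), gives the $\perp$ component of the second equation. Define $\Phi_0'$ by
\[
D\Phi'_0=-[J,\Phi'_\perp],\qquad D_y\Phi'_0=-[\tL,\Phi]_0 .
\]
These equations are compatible, because by (\ref{lax}) both $D_y[J,\Phi'_\perp]$ and $D[\tL,\Phi]_0$ are equal to $[[\Lambda,\tL],\Phi'_\perp]-[J,[\tL,\Phi]]_0$. The last two conditions in (\ref{adm}) hold for $\Phi'$ by construction, and
\[
D_y\nabla\Phi'=[\tL,[\Lambda,\Phi']]+[[\Lambda,\tL],\Phi']=[\Lambda,[\tL,\Phi']].
\]
The claim about transposes follows since $J$ is skew-symmetric and $\Lambda,\tL$ are symmetric.

Relative to $\mathbb CH\oplus H^\perp$ write
\[
J=\begin{pmatrix}0&-V^T\\V&0\end{pmatrix},\qquad
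\Phi=\begin{pmatrix}0&-\gamma^T\\ \gamma&\Theta\end{pmatrix},\qquad
\Phi'=\begin{pmatrix}\varrho&W^T\\W&S\end{pmatrix}.
\]
The first step gives $\Theta_x=V\gamma^T-\gamma V^T$ and $W=\gamma_x-\Theta V=\cP\gamma$. Also $W=\delta V$, because $\delta J=\nabla\Phi$. The second step gives $\varrho_x=2\langle V,W\rangle$ and $S_x=-VW^T-WV^T$, and replaces $\gamma$ by $W_x+\varrho V-SV=\cJ W$. So $\delta V$ is replaced by $\cP\cJ\,\delta V$.
\end{proof}

The interchange $x\leftrightarrow y$ is a symmetry of (\ref{csg}), which we call the {\em mirror}. It sends $g$ to $Hg^{-1}H$ and $\Phi$ to $-\operatorname{Ad}(Hg)\,\Phi\operatorname{Ad}(Hg)^{-1}$, and it exchanges the roles of $\Phi$ and $\Phi'$ in (\ref{half}). Hence the mirror image of $\fR$ is $\fR^{-1}$. The matrices $\ad(g^{-1}g_y)$, $\Lambda-\tL$, $J$ are linked by two steps (\ref{half}), so $\fR\bu_y=\bu_x$. Both facts were noted in \cite{SD}.

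\begin{theo}\label{t2}
With suitable constants of integration, all the symmetries $K_n=\fR^n\bu_x$, $n\in\mathbb Z$, are local. For $n\ge0$ the symmetry $K_n$ is $\bu_{2n+1}$ plus nonlinear terms of lower order, polynomial in $u_i$, $v_i$ and $1/\Delta$, and $K_{-1-n}$ is its mirror image.
\end{theo}

\begin{proof}
Since $\Lambda$ is semisimple, the formal diagonalization of \cite{DS} gives a series $T=1+O(\lambda^{-1})$, with coefficients polynomial in $p_i,q_i$, such that $T^{-1}(D+J+\lambda\Lambda)T$ commutes with $\Lambda$. Then $\Pi=T\Lambda T^{-1}=\sum_{i\geq0}\Pi_i\lambda^{-i}$ satisfies
\begin{equation}\label{Pi}
\nabla\Pi+\lambda[\Lambda,\Pi]=0,\qquad\Pi^2=\Pi,\qquad\Pi_0=\Lambda .
\end{equation}
The first equation determines $(\Pi_{i+1})_\perp$ from the preceding coefficients, and the second determines $(\Pi_{i+1})_0$. So $\Pi$ is unique and $\Pi_1=J$. By uniqueness $\Pi_i^T=(-1)^i\Pi_i$, and $\Pi_i$ has weight $i$ if $p_j,q_j$ have weight $j+1$.

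Let $Z=D_y\Pi+\lambda^{-1}[\tL,\Pi]$. By (\ref{lax}) and (\ref{Pi}), $\nabla Z+\lambda[\Lambda,Z]=0$ and $Z=Z\Pi+\Pi Z$. The leading coefficient $Z_*$ thus commutes with $\Lambda$ and satisfies $Z_*(1-2\Lambda)=0$. Hence $Z=0$. It follows that all $\Pi_i$ are admissible and that consecutive ones satisfy (\ref{half}).

For $n\ge0$, therefore, $K_n$ is given by (\ref{K}) with $\ad X=\Pi_{2n+1}$. Here $\xi-p_{2n}$, $\eta-q_{2n}$ and $\zeta$ are polynomials of weight $2n+1$ without linear terms. The scaling by $\mu$ conjugates $J$ by a constant matrix commuting with $\Lambda$, so by uniqueness it conjugates $\Pi$ in the same way. It thus multiplies $\xi,\eta,\zeta$ by $\mu^{-1},\mu,1$ and leaves (\ref{K}) unchanged. So $K_n$ is local and has the stated form. The mirror gives the result for $n<0$.
\end{proof}

To prove completeness we need to know that (\ref{csg}) has no characteristic integrals. Put
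\[
\phi_{-2}=2b^2u^2,\quad\phi_{-1}=mbu,\quad\phi_0=\tfrac12(3m^2-1),\quad\phi_1=mav,\quad\phi_2=2a^2v^2 .
\]
Then $p_y=\phi_{-1}$, $q_y=\phi_1$, and (\ref{g}) gives
\begin{equation}\label{phi}
\begin{gathered}
D\phi_{-1}=p\phi_0+q\phi_{-2},\qquad D\phi_1=p\phi_2+q\phi_0,\\
D\phi_{-2}=4p\phi_{-1},\qquad D\phi_2=4q\phi_1,\qquad
D\phi_0=6(p\phi_1+q\phi_{-1})=6D_y(pq).
\end{gathered}
\end{equation}

\begin{lem}\label{int}
Let $f$ be a function of $x,y,w$ and the jet variables such that $D_yf=\sum_{j=0,\pm2}\alpha_j(x)\phi_j$. Then $f=f(x)$ and all $\alpha_j$ vanish.
\end{lem}

\begin{proof}
The function $f$ contains no $y$-derivatives, since $D_yf$ would contain higher ones. So $f=f(x,y,g,p_i,q_i)$. By (\ref{g}), the coefficients of $u_y$ and $v_y$ in $D_yf$ show that $f$ is annihilated by two right-invariant vector fields generating $\mathfrak{sl}_2$. Hence $f$ is independent of $g$.

By (\ref{phi}), on such functions $D_y=\partial_y+\sum_j\phi_jY_j$, where the $Y_j$ are polynomial vector fields in $p_i,q_i$ that lower the weight by one. The functions $1,\phi_{-2},\dots,\phi_2$ are linearly independent. Thus $\partial_yf=0$, $Y_{\pm1}f=0$, and $Y_jf=\alpha_j(x)$ for the other $j$.

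Put $Z_0=Y_{-1}$ and $Z_{i+1}=[Z_i,Y_0]$. All these fields annihilate $f$. Since $Z_i$ lowers the weight by $i+1$, it annihilates $p_j,q_j$ for $j<i$, and $Z_ip_{i+1}$, $Z_iq_{i+1}$ are linear in $p,q$. By (\ref{phi}), $Y_0p=Y_0q=0$, while $Y_0p_{i+1}-p_i$ and $Y_0q_{i+1}-q_i$ involve only $p_j,q_j$ with $j<i$. Induction now gives $Z_ip_i=1$ and $Z_iq_i=0$. Starting from $Y_1$ gives fields with the roles of $p$ and $q$ exchanged. Applying both families in decreasing order of $i$, we see that $f$ is independent of all $p_i,q_i$. Then $\alpha_j=Y_jf=0$.
\end{proof}

The linearization of (\ref{csg}) has the form
\begin{equation}\label{lin}
(D-\mathsf a)D_yK=(\mathsf bD+\mathsf c)K,
\end{equation}
where the matrices $\mathsf a,\mathsf b,\mathsf c$ depend on $\bu,\bu_x,\bu_y$. On its solutions $D_y$ can be replaced by the operator $\mathfrak M=(D-\mathsf a)^{-1}(\mathsf bD+\mathsf c)$ of order zero. Accordingly, a formal recursion operator for (\ref{csg}) is a pseudodifferential operator $\mathfrak L$ in $D$ with local coefficients such that $D_y(\mathfrak L)=[\mathfrak M,\mathfrak L]$.

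\begin{theo}\label{t3}
The formal recursion operators of (\ref{csg}) are the series $\sum_{j\le n}c_j\fR^{j/2}$ with $c_j\in\mathbb C$. The rational ones are the rational functions of $\fR$.
\end{theo}

\begin{proof}
Let $\kappa$ be a column of two free generators. Consider the expressions $\mathcal B\kappa$ with $\mathcal B$ pseudodifferential, and set $D_y\kappa=\mathfrak M\kappa$. The equation for $\mathfrak L$ says that $\mathfrak L\kappa$ solves (\ref{lin}). Since $D$ is invertible on these expressions, the quadratures in (\ref{X}) and Lemma~\ref{step} can be carried out among them. Hence $\fR$ satisfies this equation. Its coefficients are local, as it is invariant under the scaling by $\mu$.

Let $W=\cT\kappa$. Linearizing $p_y=\phi_{-1}$ and $q_y=\phi_1$ gives
\[
D_yW=M\binom\xi\eta+2\zeta\binom{-\phi_{-1}}{\phi_1},\qquad
M=\begin{pmatrix}\phi_0&\phi_{-2}\\ \phi_2&\phi_0\end{pmatrix}.
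\]
Since $\zeta_x=q\xi-p\eta$, we get $D_yW=\mathcal MW$ with $\mathcal M=MD^{-1}+O(D^{-2})$. Write $\cL=\cT\mathfrak L\cT^{-1}$ in the form (\ref{L}). The coefficients of $D^n$, $D^{n-1}$ and $D^{n-2}$ in $D_y(\cL)=[\mathcal M,\cL]$ give in turn, by Lemma~\ref{int},
\begin{equation}\label{three}
\begin{array}{lcl}
D_yA=0&\Longrightarrow&A=A(x),\\[1mm]
D_yB=[M,A]&\Longrightarrow&A=\alpha(x)\text{ is scalar, }B=B(x),\\[1mm]
D_yC=[M,B]-\alpha'M-n\alpha D(M)&\Longrightarrow&\alpha'=0 .
\end{array}
\end{equation}
In the last line we took the trace, which by (\ref{phi}) is $D_y(\tr C+12n\alpha pq)=-2\alpha'\phi_0$. Subtracting $\alpha\cR^{n/2}$ and repeating proves the first assertion.

The criterion for rationality by minors does not depend on the field of coefficients. Since $\cT$ is rational, the second assertion follows from Theorem~\ref{t1}(ii).
\end{proof}

\section{Local symmetries and conservation laws}

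\begin{theo}\label{t4}
The local symmetries of (\ref{csg}) have the basis
\[
K_n\ \ (n\in\mathbb Z),\qquad Q_0=(u,-v)^T,\qquad x\bu_x-y\bu_y .
\]
All of them are variational, and the $K_n$ commute. Modulo trivial ones, the local conservation laws have a basis consisting of
\begin{equation}\label{cl}
D_y\tr(\Lambda\Pi_{2n+2})+D_x\tr(\tL\Pi_{2n})=0,\qquad n\ge0,
\end{equation}
their mirror images, and the Noether laws of $Q_0$ and $x\bu_x-y\bu_y$.
\end{theo}

\begin{proof}
{\em Step 1: splitting.} Let $K$ be a local symmetry of order $n\ge1$ in the $x$-derivatives. Replacing $D_y$ by means of $\mathfrak M$ in its linearization gives
\[
\ell_K=\sum_{j=1}^n\frac{\partial K}{\partial\bu_j}D^j+O(D^0).
\]
Linearize (\ref{lin}) with respect to $\bu$. The variations of $\mathsf a,\mathsf b,\mathsf c$ have order at most one, so $D_y(\ell_K)-[\mathfrak M,\ell_K]=O(D^0)$. Hence (\ref{three}) applies to all the coefficients of positive powers of $D$, and
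\[
\ell_K=\cT^{-1}\Bigl(\sum_{j=3}^nc_j\cR^{j/2}+\alpha(x)D^2+B(x)D\Bigr)\cT+O(D^0).
\]
So the matrices $\partial K/\partial\bu_j$, $j\ge1$, are polynomials in the $x$-derivatives with coefficients depending only on $x,u,v$. Therefore $K=K^++K^-$, where $K^+=(F^+,G^+)^T$ is a polynomial of the same kind and $K^-$ contains no $x$-derivatives.

Moreover $\partial K/\partial\bu_n=\diag(\alpha_1(x),\alpha_2(x))$. This matrix is scalar if $n\ge2$ and constant if $n\ge3$. For $n=1$ it equals $\diag(a,b)B(x)\diag(a,b)^{-1}$, and is diagonal because it is independent of $w$.

{\em Step 2: parity.} Differentiate the first component of (\ref{lin}) with respect to $u_y$. The contribution of $K^-$ is affine in $u_x,v_x$ and contains no higher $x$-derivatives. Using $D(v/\Delta)=(v_x-v^2u_x)/\Delta^2$ we obtain
\begin{equation}\label{uy}
D\Bigl(\frac{\partial D_yF^+}{\partial u_y}-\frac{vF^+}\Delta\Bigr)=\frac{u_xG^+-v_xF^+}{\Delta^2}+r,
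\end{equation}
where $r$ is affine in $u_x,v_x$ with coefficients depending on $x,y,u,v$. Apply the variational derivative $\delta/\delta u$, with $y$ as a parameter. The left-hand side gives zero. The right-hand side gives a polynomial in the $x$-derivatives in which the monomial $v_{n+1}$ has the coefficient $-(\alpha_2+(-1)^n\alpha_1)/\Delta^2$. Hence $n$ is odd, and $\alpha_1=\alpha_2$ for $n=1$ as well.

{\em Step 3: first order.} By Steps 1 and 2, their mirror images and Theorem~\ref{t2}, we can subtract a linear combination of the $K_j$ so that
\[
K=\alpha(x)\bu_x+\beta(y)\bu_y+(F,G)^T,
\]
where $F,G$ depend on $x,y,u,v$. The first two terms leave only the remainder $(\alpha'+\beta')m\Delta\bu$ in (\ref{lin}).

The coefficient of $v_y$ in the first component gives $D(F_v)=-w_xF_v$. As $w_x$ is not the total derivative of a local function, $F_v=0$. Likewise $G_u=0$. The coefficient of $u_y$ gives (\ref{uy}) for $F,G$ with $r=0$. Its free term shows that $\partial_xF=0$, and its coefficient of $u_x$ gives
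\[
G=F_{uu}+v(2uF_{uu}-F_u)+v^2(u^2F_{uu}-uF_u+F).
\]
Now $G_u=0$ implies $F_{uu}=0$. Likewise $G_{vv}=0$, so $F=uF_u$. By the mirror $\partial_yF=0$. Thus $(F,G)^T$ is a constant multiple of $Q_0$, and what remains is $\alpha'(x)+\beta'(y)=0$. This proves the first assertion.

The basis symmetries are regular at $\bu=0$ and have linearly independent linear parts. The linear part of $[K_i,K_j]$ vanishes, so $[K_i,K_j]=0$.

{\em Step 4: conservation laws.} System (\ref{csg}) has the Lagrangian $(u_xv_y+u_yv_x)/(2\Delta)+uv\Delta$, and is of Kovalevskaya form in the variables $x\pm y$. By Noether's theorem \cite[Chapter 5]{Olv}, its conservation laws modulo trivial ones correspond bijectively to its variational symmetries. This correspondence commutes with the action of the boost. The symmetries $Q_0$ and $x\bu_x-y\bu_y$ are clearly variational.

Identity (\ref{cl}) follows from (\ref{half}), since its two terms equal $\mp\tr([\Lambda,\tL]\Pi_{2n+1})$. Both traces in (\ref{cl}) are invariant under the scaling by $\mu$, hence local. They contain no $y$-derivatives, so a local potential for (\ref{cl}) would contain none either. By the proof of Lemma~\ref{step}, $D\tr(\Lambda\Pi_{2n+2})=2\langle V,V_{2n+1}\rangle+\cdots$. So modulo total derivatives the quadratic part of $\tr(\Lambda\Pi_{2n+2})$ is $-4(2n+1)u_1v_{2n+1}$, whose variational derivative is nonzero. Thus (\ref{cl}) is nontrivial.

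This law has weight $2n+1$ under the boost, and the only symmetries of that weight are the multiples of $K_n$. Hence it is the Noether law of a nonzero multiple of $K_n$. The mirror completes the proof.
\end{proof}

\begin{rem}
The condition $kc\ne0$ cannot be dropped. For any function $\alpha(x)$, system (\ref{csg}) has the symmetry $\alpha\bu_x$ if $k=0$, and $\alpha\bu_x+\alpha'\bu/4$ if $c=0$.
\end{rem}

\section{Nonlocal symmetries}

We now treat the two systems together. Let $(\bv,\tau,\omega(\lambda))$ stand for $(V,t,\lambda^3)$ in the case of (\ref{ss}), and for $(\bu,y,1/\lambda)$ in the case of (\ref{csg}).

A {\em regular function} is a formal power series in finitely many jet variables and potentials, with coefficients polynomial in $x,\tau$. Potentials are introduced one after another. If $\rho,\sigma$ are regular functions of the variables already present, have no free terms and satisfy $D_\tau\rho=D_x\sigma$, we may adjoin $z$ with $z_x=\rho$, $z_\tau=\sigma$. Any finite number of local or nonlocal conservation laws may be used in this way. A {\em regular nonlocal symmetry} is a solution of the linearized system in regular functions.

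We fix the constants of integration by means of symbols. Put $E(\lambda)=\exp(\lambda x+\omega(\lambda)\tau)$. For indeterminates $\lambda_j$ and $r\ge2$, the linear part of the system is an invertible operator on the products of $E(\lambda_1)\cdots E(\lambda_r)$ with polynomials in $x,\tau$. So for constant vectors $c_j$ and commuting parameters with $\varepsilon_j^2=0$ there is a unique formal solution
\[
\bv=\sum_j\varepsilon_jc_jE(\lambda_j)+\cdots
\]
whose higher coefficients are such products. The {\em symbol} $f^{(r)}$ of a regular function $f$ is the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in its value on this solution. For a potential we put $z^{(0)}=0$ and $z^{(r)}=\partial_x^{-1}\rho^{(r)}$, the inverse being taken in the same space of products. Regular functions with the same symbols are identified.

In our notation the nonlocal symmetries of (\ref{csg}) found in \cite{SD} are generated by $Q_0$ and
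\[
Q_1=(uy_1,\ bp-vy_1)^T,\qquad Q_2=(aq-uy_2,\ vy_2)^T,\qquad y_1=D^{-1}(p^2),\quad y_2=D^{-1}(q^2).
\]

\begin{theo}\label{t5}
(i) The regular nonlocal symmetries of (\ref{ss}), $N\ge2$, have the basis
\[
\cR^i(\Omega V),\qquad\cR^i\cP(SV),\qquad\cR^i(3tV_t+xV_x+V),\qquad i\ge0,
\]
where $\Omega$ and $S$ run over bases of the constant skew-symmetric and symmetric matrices.

(ii) The regular nonlocal symmetries of (\ref{csg}) have the basis
\[
\fR^i\bu_x,\quad\fR^iQ_0,\quad\fR^iQ_1,\quad\fR^iQ_2,\quad\fR^i(x\bu_x-y\bu_y),\qquad i\in\mathbb Z .
\]
\end{theo}

For $N=2$, part (i) says that the five hierarchies listed in \cite{SD} are complete in this class. For (\ref{csg}) the hierarchies of \cite{SD} and their mirror images must be supplemented by exactly one more. It is generated by the boost, and is the analogue of the additional symmetries of \cite{OS}.

\begin{proof}
{\em Step 1: a residue formula.} Put $s=\lambda_1+\lambda_2+\lambda_3$ and $s_j=s-\lambda_j$. We have $\bv^{(2)}=0$ and $\bv^{(3)}=T\,E(\lambda_1)E(\lambda_2)E(\lambda_3)$. For (\ref{ss}),
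\begin{equation}\label{T}
T=-\frac1{s_1s_2s_3}\sum_{\rm cyc}(s_1+s_2)\langle c_1,c_2\rangle c_3 .
\end{equation}
For (\ref{csg}) we have $u_{xy}=u+vu_xu_y+3u^2v+\cdots$. With $c_j=(\alpha_j,\beta_j)^T$, the first component of $T$ is then
\[
\frac{\lambda_1\lambda_2\lambda_3}{s_1s_2s_3}\sum_{\rm cyc}\Bigl(\frac{\lambda_2}{\lambda_3}+\frac{\lambda_3}{\lambda_2}+6\Bigr)\beta_1\alpha_2\alpha_3 ,
\]
and the second is obtained by exchanging $\alpha$ and $\beta$. In this case we put $\langle c_1,c_2\rangle=\alpha_1\beta_2+\beta_1\alpha_2$ and take transposes with respect to this form. For either system, the symbols $f^{(r)}$ with $r\le3$ can have poles only where a sum of distinct $\lambda_j$ vanishes.

Let $h_j$ be vector polynomials, and let square brackets denote the substitution $c_j=h_j(\lambda_j)$. Let $\Res$ be the coefficient of $s_2^{-1}s_3^{-1}$ in the Laurent expansion in $s_2,s_3$ at fixed $s\neq0$. At $s_2=s_3=0$ we have $(\lambda_1,\lambda_2,\lambda_3)=(-s,s,s)$, and $E(-s)E(s)=1$. So $\Res\bv^{(3)}[h_1,h_2,h_3]=\Gamma(h_1,h_2,h_3)E(s)$, where
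\[
\Gamma(h_1,h_2,h_3)=\nu\,\bigl(\langle\check h_1,h_2\rangle h_3+\langle\check h_1,h_3\rangle h_2\bigr),\qquad\check h(s)=h(-s).
\]
Here $\nu=-1$ for (\ref{ss}) and $\nu=-2s^2$ for (\ref{csg}). We claim that for every regular $f$
\begin{equation}\label{res}
\Res f^{(3)}[h_1,h_2,h_3]=f^{(1)}[\Gamma(h_1,h_2,h_3)]\big|_{\lambda_1=s}.
\end{equation}
This holds for $f=\bv$. Both sides commute with $D_x$, $D_\tau$ and multiplication by $x,\tau$. Both vanish on a product of two functions without free terms, because each term $f^{(1)}\tilde f^{(2)}$ has a pole on at most one of the planes $s_2=0$, $s_3=0$. Finally, (\ref{res}) passes from $\rho$ to its potential, since $\partial_x$ is injective on polynomial multiples of $E(s)$. Induction on the number of potentials proves the claim.

{\em Step 2: poles in the case of (\ref{ss}).} We show that here $f^{(1)}$ has no poles, $f^{(2)}$ has poles only on $\lambda_1+\lambda_2=0$, and $f^{(3)}$ has poles only on $s_1s_2s_3=0$. It suffices to prove this for a new potential $z$, assuming it for $\rho$ and $\sigma$. For $z^{(2)}$ it is clear. For $z^{(3)}=\partial_x^{-1}\rho^{(3)}$ the only possible new pole is $s=0$. It is absent because also $z^{(3)}=\partial_t^{-1}\sigma^{(3)}$, and $s$ does not divide $\lambda_1^3+\lambda_2^3+\lambda_3^3$.

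Since $s_1=2s-s_2-s_3$, the residue at $s=0$ of $\Res z^{(3)}[h_1,h_2,h_3]$ is therefore half the coefficient of $(s_1s_2s_3)^{-1}$ in the Laurent expansion in $s_1,s_2,s_3$. It is thus symmetric in $h_1,h_2,h_3$. Take orthonormal constant vectors $e,e'$ and a scalar polynomial $\varphi$. Then $\Gamma(e,e,\varphi e')=-\varphi e'$, whereas $\Gamma(\varphi e',e,e)=0$. By (\ref{res}), $z^{(1)}[\varphi e']$ has zero residue at the origin for all $\varphi$ and $e'$. So $z^{(1)}$ has no pole.

{\em Step 3: the free term.} Let $K$ be a regular nonlocal symmetry. Its free term $K^{(0)}$ is a polynomial solution of the linear part of the system. For (\ref{csg}) it satisfies $K^{(0)}_{xy}=K^{(0)}$ and so vanishes.

For (\ref{ss}), suppose that $K^{(0)}\neq0$. Then $K^{(0)}=\sum_{j\le d}\chi_j\,\partial_\lambda^jE|_{\lambda=0}$ with constant vectors $\chi_j$ and $\chi_d\ne0$. The equation for $K^{(2)}$ has the unique solution $\sum_j\partial_{\lambda_3}^j\bv^{(3)}|_{\lambda_3=0,\,c_3=\chi_j}$. Its coefficient of $x^dE(\lambda_1)E(\lambda_2)$ is $T|_{\lambda_3=0,\,c_3=\chi_d}$. By (\ref{T}), for $c_1=c_2=c$ this has at $\lambda_1=0$ the residue
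\[
-\bigl(\langle c,c\rangle\chi_d+3\langle c,\chi_d\rangle c\bigr)/\lambda_2,
\]
which is nonzero for generic $c$. This contradicts Step~2, so $K^{(0)}=0$.

If also $K^{(1)}=0$, then $K=0$. Otherwise its first nonzero symbol would have $r\ge2$ and would be annihilated by the linear part of the system.

{\em Step 4: the linear term.} The symbol $K^{(1)}$ solves the linear part of the system, so $K^{(1)}=\sum_j(\partial_\lambda^jE)A_j(\lambda)c$. The matrices $A_j$ are Laurent polynomials, and for (\ref{ss}) they are polynomials by Step~2. Put
\[
P=\sum_j(-\partial_\lambda)^j\circ A_j .
\]
Then $K^{(1)}[h]\equiv(Ph)E$ modulo $\lambda$-derivatives, and by Step~3 the operator $P$ determines $K$.

The equation for $K^{(3)}$ has the unique solution $\sum_{i=1}^3\sum_j\partial_{\lambda_i}^j\bv^{(3)}|_{c_i\to A_j(\lambda_i)c_i}$. The map $\Res$ takes $\lambda_i$-derivatives to $s$-derivatives. So (\ref{res}) shows that the two sides of
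\begin{equation}\label{der}
P\,\Gamma(h_1,h_2,h_3)=\Gamma(Ph_1,h_2,h_3)+\Gamma(h_1,Ph_2,h_3)+\Gamma(h_1,h_2,Ph_3)
\end{equation}
differ by $E^{-1}\partial_s(\theta E)$ with $\theta$ polynomial in $x,\tau$. This expression has positive degree in $x$ unless $\theta=0$. Hence (\ref{der}) holds.

Put $h_2=h_3=h$ and $\psi=\nu\langle\check h_1,h\rangle$. Then (\ref{der}) becomes
\begin{equation}\label{com}
[P,\psi]\,h=\nu\,\bigl(\langle(Ph_1)\check{\ },h\rangle+\langle\check h_1,Ph\rangle\bigr)h .
\end{equation}
At a point $\lambda\ne0$ where $h\ne0$, the jets of $\psi$ and $h$ can be chosen independently, and $[P,\psi]h$ is always proportional to $h$. Since there are at least two components, $[P,\psi]$ is multiplication by a scalar function for every $\psi$. Therefore $P=\alpha(\lambda)\partial_\lambda+A(\lambda)$ with scalar $\alpha$. Substituting this into (\ref{com}) gives
\begin{equation}\label{ans}
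\alpha(-\lambda)=-\alpha(\lambda),\qquad A(\lambda)+A(-\lambda)^T=\alpha\nu'/\nu .
\end{equation}

{\em Step 5: existence.} For (\ref{ss}), $\cJ$ takes symmetries to cosymmetries and $\cP$ takes cosymmetries to symmetries. The vectors $\Omega V$ are symmetries, and the vectors $SV$ are cosymmetries because $\langle V,SV\rangle$ is a conserved density. Each integrand in (\ref{PJ}) is thus the product of a symmetry and a cosymmetry, and so is a conserved density. Hence all the expressions in (i) are regular nonlocal symmetries. The same holds in (ii) by Lemma~\ref{step} and the mirror.

All the integrands are at least quadratic. So $\cR$ and $\fR$ act on $K^{(1)}$ as $\partial_x^2$ and replace $P$ by $\lambda^2P$, while $\fR^{-1}$ replaces $P$ by $\lambda^{-2}P$. The seeds in (i) give $P=\Omega$, $P=\lambda S$ and $P=-\lambda\partial_\lambda$. In (ii), $Q_0$ gives $\diag(1,-1)$, which spans the skew-symmetric matrices. The seeds $\bu_x,Q_1,Q_2$ give $\lambda$ times a basis of the symmetric matrices, and the boost gives $-\lambda\partial_\lambda-1$. In both cases we obtain a basis of the solutions of (\ref{ans}), in polynomials for (i) and in Laurent polynomials for (ii). Since $P$ determines $K$, the theorem follows.
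\end{proof}

The operators (\ref{ans}) for system (\ref{csg}) form the semidirect product of the Witt algebra and a twisted loop algebra of $\mathfrak{gl}_2$. By Theorem~\ref{t4}, the local symmetries correspond to the centre of this loop algebra together with the two elements of degree zero.

Theorem~\ref{t5} does not cover symmetries that are singular at the zero solution or that depend on nonabelian pseudopotentials, such as the eigenfunctions of the Lax pair. Their classification remains open.

\end{document}
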